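# A Clocked Parallel Working-Set Search Structure

Claude

*Autonomous unpublished manuscript*

## Keywords

Parallel data structures, self-adjusting maps, working-set bound, implicit batching, pipelining

## Abstract

Agrawal, Gilbert and Lim (SPAA 2018) built a map that a multithreaded program on $p$ processors can call as a black box. When the map has at least $p$ items, an access of recency $r$ adds $O(1+\log r)$ to the work term of the running time and $O((\log p)^2+\log r)$ to its span term. Their proof uses a pipeline with two locking schemes, a scheduler with priorities, and an entropy analysis of sorting.

We prove the same running-time bound in the same machine model, using a simpler map. It is one deterministic fork/join loop, driven by a counter, on top of a non-adaptive batched 2-3 tree. The pipeline needs neither locks nor priorities, so the bound also holds under every greedy scheduler.

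## 1 Introduction

A **map** stores items under ordered keys. It supports searches (which may also overwrite the value found), insertions and deletions. A balanced tree with $n$ items serves each operation in $O(\log n)$ time. **Self-adjusting maps**, such as splay trees [14] and Iacono's structure [7], are faster when recently used items are used again. We measure this as in [2]. Logarithms are to base 2.

**Definition 1 (Access Rank).** Perform a sequence of operations on an initially empty map. At each point, list the items then present, from the most to the least recently searched or inserted. The **access rank** of a successful search is the position of its item in this list. Every other operation has access rank $n+1$, where $n$ is the current size of the map.

**Definition 2 (Working-Set Bound).** An operation $X$ of access rank $r$ has **weight** $w(X)=\log r+1$. The **working-set bound** $W_L$ of a sequence $L$ is the total weight of its operations.

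### Parallel search structures

Paul, Vishkin and Wagener [12] showed how synchronous processors can apply a sorted batch of operations to a 2-3 tree. Lim [8] gave a version for asynchronous threads under memory contention. Neither tree adapts to the access sequence.

Agrawal, Gilbert and Lim [2] gave two parallel working-set maps. Their $M_1$ handles one batch at a time, so a cheap operation may wait for an expensive one. Their $M_2$ avoids this by pipelining. Gilbert and Lim [5] later pipelined a finger structure under a greedy scheduler, but that concerns a different cost measure.

### Implicit batching

In **implicit batching** [1], a program makes ordinary blocking calls, which a buffer gathers into batches for the data structure. We use the extension from [2], in which the data structure decides when to take the next batch.

### Our goals

We want a short proof of the running-time bound of $M_2$, and we redesign the map to obtain one. Several ingredients are borrowed:

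- The doubly exponential segments are Iacono's [7].
- From [2] we take the buffer, the cutting into batches of size $p^2$, the filter that merges calls on one key, and the choice of a linearization to suit a path of the program.
- Resetting a size to the middle of its allowed range follows [5].
- Merging away duplicates while sorting goes back to Munro and Spira [9]. Our analysis of it adapts the phase argument for paging [13].
- Giving background work a fixed deadline is familiar from dynamization [11].

### Parallel Programming Model

Programs use dynamic multithreading on $p\ge4$ processors, as in [2]. (For smaller $p$, it suffices to serve the calls one at a time with Iacono's structure.) We call a scheduler **half-greedy** if, in every step with $k$ ready instructions, it executes at least $\min(k,p/2)$ of them. Greedy schedulers and the weak-priority schedulers of [2] are half-greedy.

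## 2 Main Results

Let $P$ be a program whose only data structure is a map. The nodes of its **program DAG** $D$ are unit-time instructions and blocking calls to the map. Let $T_1$ be the number of nodes, $T_\infty$ the largest number of nodes on a path, and $d\ge1$ the largest number of calls on a path.

A **linearization** $L$ is an ordering of the calls that respects the dependencies in $D$. Let $e_L$ count its **small-ops**, the calls performed when the map has fewer than $p$ items. Let $s_L$ be the largest total weight, according to $L$, of the calls on a path of $D$.

**Theorem 3 ($M$ Performance).** There is a deterministic comparison-based map $M$ such that, under any half-greedy scheduler, $P$ using $M$ runs in time
$$O\left(\frac{T_1+W_L+e_L\log p}{p}+T_\infty+d(\log p)^2+s_L\right)$$
for some linearization $L$ of $D$.

This is the bound of Theorem 4 in [2], under a weaker assumption on the scheduler. It also gives the bound proved there for $M_1$ (Theorem 3 in [2]), since no access rank exceeds $n+O(p^2)$ when the map never holds more than $n$ items.

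The paper [2] also has auxiliary bounds on the "effective" work and span of its maps, which leave out the buffer. We neither use nor claim those for $M$. Our map polls its buffer, and all costs of buffering and polling are included in Theorem 3.

## 3 Central Ideas

***A clock replaces the locks.*** The map runs in ticks of about $\log p$ span each. A search of the $k$-th segment has span $O(2^k\log p)$, so we fork it at a multiple of $2^k$ ticks and join it $2^k$ ticks later. The number of ticks that a call spends in the segments is then bounded whatever the scheduler does.

***Every segment dwarfs the traffic.*** Only $O(p^2)$ keys are in transit at once, while even the first segment has capacity about $p^5$. So we can keep the items in exact recency order and still let the segment sizes drift. A call that goes deep then has large access rank by direct counting.

***Merge sort replaces the small segments.*** A batch with many distinct keys must contain many calls of large rank. This one fact pays for sorting the batch, and also for $O(\log p)$ further work per distinct key, up to an overhead of $O(p)$ per tick.

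***Each tick idles briefly.*** This stops the clock from outrunning the program, and absorbs that overhead.

## 4 Parallel Computation Model

### Execution DAG

The **execution DAG** contains the instructions of both $P$ and $M$. The **work** of $M$ is its number of instructions, and its **span** is the largest number of them on a path. The loop of $M$ starts with $P$ and stops at the end of the tick in which $P$ ends. A call is recorded in the buffer in $O(1)$ steps (Appendix A.1), and is **outstanding** until its result is returned. The loop polls the buffer and never waits for $P$.

A node of $D$ **ends** when it is executed or, if it is a call, when its result is returned. Start at the node of $D$ that ends last, and repeatedly move to the parent that ended last. This gives the **critical path**, whose calls we call **critical**. At every step until $P$ ends, one node of this path is either ready or an outstanding call. No two critical calls are outstanding together.

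### Memory Model

As in [2], we use the **QRMW pointer machine**. It has no pointer arithmetic, and read-modify-write requests to the same cell are queued [4]. Comparing two keys takes $O(1)$ steps. Every cell of $M$ has $O(1)$ contention, so each instruction takes constant time and we count it as one step.

## 5 Clocked Parallel Working-Set Map

### 5.1 Description of $M$

Let $B=p^2$, $h=\lceil\log p\rceil$ and $c_k=p^{5\cdot2^k}$. Since $p\ge4$,
$$c_k\ge2^{k+6}B,\qquad c_{k+1}=c_k^2>4c_k,\qquad \log c_k=\Theta(2^kh).$$

Items are stored in **segments** $S[0],S[1],\dots$, which are allocated when first needed. Each item has a **stamp** recording its last access, and each segment is indexed both by key and by stamp (Appendix A.2). All segments after $S[K]$ are empty, where initially $K=0$. Write $P_k$ for the total size of $S[0..k]$.

Calls pass from the buffer into a **queue** of chunks, and are then admitted one chunk at a time. The admitted, unanswered calls on one key form a **group**, kept in order of admission. Each group is carried by a **token**. The **filter** is a search tree of all tokens. Each segment also has an **inbox**, a search tree of the tokens waiting for it.

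There are three subroutines.

**Running $S[k]$.** The run is given all tokens in the inbox, which is left empty. It removes the items with their keys from $S[k]$ and hands each item to its token. A token that gets no item has **missed** $S[k]$. A token is **resolved** if it gets an item, or if $k\ge K$ when the run is forked. Otherwise it **goes beyond** $S[k]$.

**Finishing a batch of resolved tokens.** Delete the tokens from the filter. Apply each group to the token's item, or to an absent key if it has none, and return the results. Insert the items present afterwards into $S[0]$, with fresh stamps that increase with the key. We regard the tokens as finishing one at a time in key order.

**Rebalancing boundary $k$.** This boundary lies between $S[k]$ and $S[k+1]$. It is **unbalanced** in the following two cases, each with its remedy.

- If $P_k>3c_k$, move the $P_k-2c_k$ oldest items of $S[k]$ to $S[k+1]$, and set $K:=\max(K,k+1)$.
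- If $k<K$ and $P_k<c_k$, move the $2c_k-P_k$ newest items of $S[k+1]$ to $S[k]$, or all of them if there are fewer. If this empties $S[k+1]$, set $K:=k$.

The map executes **ticks** $t=1,2,\dots$ in sequence. Segment $S[k]$ is **due** at tick $t$ if $2^k$ divides $t$. Tick $t$ does the following.

1. **Collect.** For each due $S[k]$, in increasing order of $k$, join its uncollected run, if any. Finish the tokens that the run resolved, and put the others into the inbox of $S[k+1]$.
2. **Admit.** If $h$ divides $t$ and there are fewer than $B$ tokens:
   - If the queue is empty, flush the buffer into it, cut into chunks of $B$ calls (the last may be smaller).
   - Remove the first chunk, if any, and sort it, combining calls on the same key (Appendix A.3).
   - For each key of the chunk, append its calls to that key's token. If the filter has no such token, create one and put it into the filter and the inbox of $S[0]$.
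3. **Launch.** For each due $S[k]$, in decreasing order of $k$:
   - Fork a run of $S[k]$ if its inbox is non-empty.
   - If $k\ge1$ and boundary $k-1$ is unbalanced, wait for that run (if any) to end, then rebalance the boundary. The run's tokens are still collected only when $S[k]$ is next due.
4. **Idle** for $\ell=8ah$ sequential steps, where $a$ is the constant in Lemma 9.

There are always fewer than $2B$ tokens. The loop never touches a segment while its run is in progress, so we may regard each run as taking effect when it is forked.

### 5.2 Analysis of $M$

We first check the invariants. The ***key lemma*** (Lemma 7) then shows that a token goes deep only if its calls have large rank. From this we bound the work and span in terms of the number of ticks. Finally we bound the number of ticks using the critical path.

**Lemma 4 (Balance Invariant).** At all times $P_k\le4c_k$ for every $k$, and $P_k\ge c_k/2$ for every $k<K$.

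*Proof.* We use induction on time. Consider a rebalancing of boundary $k$.

In the first case, $k\le K$, since otherwise $P_k=P_K\le4c_K<c_k$. Also $S[k]$ has enough items to give, since the earlier segments hold fewer than $2c_k$. In the second case, if $S[k+1]$ is emptied then $P_{k+1}\le2c_k<c_{k+1}/2$, so $K$ was $k+1$. Hence the segments after $S[K]$ stay empty. Moreover, for $i\ne k$, the rebalancing changes neither $P_i$ nor whether $i<K$.

Boundary $k$ is examined every $2^{k+1}$ ticks. It is balanced initially and after each examination. In one tick, tokens add at most $2B$ items to the segments and remove at most $2B$. So $P_k$ drifts by at most $2^{k+2}B\le c_k/2$ before the next examination. ⋄

**Lemma 5 (Correctness).**

1. The items of each segment are more recent than those of all later segments.
2. While a token that has missed $S[k]$ exists, its key is not in $S[0..k]$.

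Consequently, $M$ returns the results of performing the groups sequentially in order of finishing.

*Proof.* Fresh stamps enter only $S[0]$, and rebalancing preserves the order of stamps. This gives (1).

For (2), the key was outside $S[0..k]$ when the token missed $S[k]$, by induction on $k$. Each key has at most one token, so it could later enter $S[0..k]$ only through a rebalancing of boundary $k$. At such a rebalancing, the last run of $S[k]$ has been collected and the inbox of $S[k+1]$ has been processed. So our token either holds its item or has missed $S[k+1]$. In both cases its key is not in $S[k+1]$, by induction on time, and is not moved.

Thus a token is resolved without an item only if its key is absent from the map. ⋄

The execution is finite whenever $D$ is. Otherwise $P$ would eventually stop advancing and $M$ would answer all calls. Then $M$ would have just one ready instruction while idling, and the scheduler would have to advance $P$.

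**Definition 6 (Two Linearizations).** Let $L_0$ list the calls chunk by chunk, in order of admission. Let $L$ list them group by group, in order of finishing, except that each critical search is moved to the front of its group.

Both respect $D$, because a call that precedes another in $D$ returns before the other is made. A group contains at most one critical call. Moving a search within its group does not affect whether the key is present afterwards. So between groups, the list of Definition 1 for $L$ is exactly the contents of $M$ in stamp order, counting items held by tokens.

The order $L_0$ reproduces all returned results. The move in $L$ only reorders concurrent calls on one key, as the span analysis of [2] also does. For the rest of this section, ranks and weights refer to $L$.

**Lemma 7 (Token Depth).** Let $X$ be the first call in $L$ of a token's group, or an insertion or deletion in that group.

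1. If the token goes beyond $S[k]$, then $X$ has rank at least $c_k/4$.
2. The token exists for $O(1+w(X)/h)$ ticks.

*Proof.* A token waits fewer than $2^i$ ticks in the inbox of $S[i]$, and is collected $2^i$ ticks after the run is forked. So a token resolved at $S[j]$ exists for fewer than $2^{j+2}$ ticks. This settles the case $j=0$. Otherwise it suffices to prove (1) for $k=j-1$, since $2^jh=O(\log c_{j-1})$ then gives (2).

Let $x$ be the token's key. Just after it misses $S[k]$ we have $k<K$, so $S[0..k]$ holds at least $c_k/2$ items. By Lemma 5 none of them is $x$, and if $x$ is present then all of them are more recent than $x$.

At most $2^{k+3}\cdot2B\le c_k/4$ tokens finish between then and the finishing of our token. So at least $c_k/4$ of those items are still present when the group is performed. If $X$ is a successful search, it is first in its group, and these items precede $x$ in the recency list. Otherwise its rank exceeds the size of the map. ⋄

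Let $N_k$ be the number of calls of rank at least $c_k/4$. Since $\log c_k$ doubles with $k$, a call of rank $r$ contributes at most $2\log(4r)$ to the following sum:
$$\sum_k N_k\log c_k\le4W_L.\tag{$*$}$$

**Lemma 8 (Rebalancing Count).** Boundary $k$ is rebalanced at most $2N_k/c_k$ times.

*Proof.* Regard tokens as adding and removing items one at a time. Initially, and after each rebalancing of boundary $k$, either $k<K$ and $P_k=2c_k$, or $k\ge K$ and $P_k\le2c_k$. So before the next rebalancing there is an interval in which $P_k$ changes by more than $c_k$ while staying at least $c_k/2$. For an overflow, start the interval when $P_k$ last equals $2c_k$. For an underflow, use Lemma 4.

Only tokens change $P_k$ in this interval, each by a net amount of at most 1. At most $4B\le c_k/2$ tokens exist at its two endpoints. So at least $c_k/2$ tokens are created and finished inside it and have a non-zero net effect.

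Such a token either goes beyond $S[k]$ or carries an insertion or deletion, since any other token puts back exactly what it removed. In the first case it has a call of rank at least $c_k/4$, by Lemma 7. The same holds in the second case, because the map has at least $P_k\ge c_k/2$ items. The intervals for different rebalancings are disjoint. ⋄

Let $R$ be the total number of ticks, and put
$$V=W_L+W_{L_0}+e_{L_0}\log p.$$
Note that there are at most $W_L$ calls.

**Lemma 9 (Work and Span).** Apart from idling, $M$ and its buffer do at most $a(V+pR)$ work, for an absolute integer constant $a$ that does not depend on $\ell$. The span of $M$ is $O(Rh+V/p)$.

*Proof.* We use the costs listed in the Appendix. Over all ticks, segments are due at most $2R$ times in total.

*Work.*

- Buffering, cutting, applying groups and controlling the loop take $O(1)$ per call, plus $O(pR)$.
- By Lemma 13, sorting takes $O(V)$, and spending $O(h)$ on each distinct key of each chunk takes $O(V+pR)$. The latter covers all filter accesses, the inbox and runs of $S[0]$, and the insertions made when finishing.
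- By Lemma 7, at most $N_k$ tokens go beyond $S[k]$. Each costs $O(\log c_k)$ at $S[k+1]$, by Lemma 4. The total is $O(W_L)$ by $(*)$.
- A rebalancing of boundary $k$ moves at most $2c_k$ items and costs $O(c_k\log c_k)$. The total is $O(W_L)$ by Lemma 8 and $(*)$.

*Span.* First consider the loop without the forked runs.

- Each idle period and each due segment take $O(h)$, and each of the at most $R/h$ admissions takes $O(h^2)$. The total is $O(Rh)$.
- A large flush or group needs extra span. For size $b$ this is at most $O(\log^2(p+b))\subseteq O(h^2+b/p)$ for a flush, and $O(h+\log b)\subseteq O(h+b/p)$ for a group. The extra terms $b/p$ sum to $O(W_L/p)$.
- A rebalancing of boundary $k$, together with the run it waits for, takes $O(\log c_k)$. The total is $O(W_L/p)$ by Lemma 8 and $(*)$, since $c_k\ge p$.

Any other run of $S[k]$ has span $O(2^kh)$. It is forked in some tick $t$ and joined in tick $t+2^k\le R$. Runs that lie on one path have disjoint intervals $[t,t+2^k)$, so together they add $O(Rh)$. ⋄

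**Lemma 10 (Critical Ticks).** Let $R_1$ be the number of ticks during which some critical call is outstanding. Then $R_1h=O(dh^2+W_L/p+s_L)$.

*Proof.* Call a tick divisible by $h$ **heavy** if its Admit step finds at least $B$ tokens or takes a chunk of $B$ calls, and **light** otherwise. By Lemma 7, the lifetimes of all tokens sum to $O(W_L)$ ticks. There are also at most $W_L/B$ full chunks. Hence there are $O(W_L/B)$ heavy ticks.

A light tick leaves the queue empty. Consider the first two light ticks that begin after a call $X$ is made. If $X$ has not been admitted by the end of the first, then it is still in the buffer, and the next Admit step that finds fewer than $B$ tokens flushes it. So it is admitted by the end of the second. Thus $X$ waits at most $1+(2+m_X)h$ ticks for admission, where $m_X$ counts the heavy ticks that begin while it waits.

If $X$ is critical, then it is first in its group in $L$, or is an insertion or deletion. By Lemma 7 it returns within $O(1+w(X)/h)$ further ticks.

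There are at most $d$ critical calls, and their weights sum to at most $s_L$. No heavy tick is counted for two of them. So
$$R_1=O(dh+hW_L/B+s_L/h),$$
and the claim follows from $h^2/B=O(1/p)$. ⋄

*Proof of Theorem 3.* We follow the usual analysis of greedy schedules [3, 6]. Let $F$ be the number of steps in which some ready instruction is not executed. Each of these steps executes at least $p/2$ instructions. By Lemma 9, together with $p\ge4$ and $\ell\ge8a$,
$$F\le\frac2p\big(T_1+aV+apR+\ell R\big)\le\frac{2(T_1+aV)}p+\frac34\,\ell R.$$

Consider any tick other than the last and those counted by $R_1$. It lasts at least $\ell$ steps, and in each of them a node of the critical path is ready. Each such step either executes that node or is counted by $F$. Hence
$$\ell(R-R_1-1)\le T_\infty+F.$$
Combining the two inequalities gives
$$\frac14\,\ell R\le\ell(R_1+1)+T_\infty+\frac{2(T_1+aV)}p.$$
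By Lemma 10, both $Rh$ and $F$ are therefore
$$O\left(\frac{T_1+V}p+T_\infty+dh^2+s_L\right).$$

The loop of $M$ runs throughout and never waits for $P$. So every step not counted by $F$ shortens the longest remaining path of $M$'s instructions. The running time is thus at most $F$ plus the span of $M$, which satisfies the same bound by Lemma 9.

This bound is at most the sum of the expressions in Theorem 3 for $L$ and for $L_0$. Choose whichever linearization gives the larger one. ⋄

## 6 Conclusions

Fixed deadlines turn the pipeline into an ordinary fork/join computation, and large segments make its invariants a matter of counting. The $(\log p)^2$ term comes from admitting calls only once every $h$ ticks, which leaves time to flush and sort them. It would be interesting to know whether that term can be reduced to $\log p$ with an equally short analysis.

## Appendix

### A.1 Parallel Buffer

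A **bunch** (the name is from [2]) is a sequence to which an element can be added in $O(1)$ steps. We use Myers's representation [10], a linked list of complete binary trees with an element at every node. To add an element, make it the parent of the first two trees if they have equal size, and otherwise prepend it as a singleton. The old version is left intact. A bunch of size $b$ has $O(\log b)$ trees, each of height $O(\log b)$.

**Recording calls.** Each processor owns a cell holding a bunch of calls. It records a call by installing the extended bunch with compare-and-swap. If that fails, a flush has just emptied the cell, and the processor writes a one-call bunch instead.

**Flushing.** A flush forks down a static balanced tree over the $p$ cells and swaps each bunch for an empty one. It therefore takes every call recorded before it began. The $b$ calls are concatenated bottom-up into one 2-3 tree, which is split recursively into a linked list of chunks. Each concatenation or split takes time logarithmic in the sizes involved. This totals $O(p+b)$ work and $O(\log^2(p+b))$ span.

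**Groups.** A group is a bunch of binary trees of calls. Each tree is produced by sorting one chunk and has height $O(h)$. The effect of a sequence of calls on a key has an $O(1)$-size description: the outcome if the key is absent, and the outcome if it is present (keep, overwrite or delete). Such descriptions compose in $O(1)$ time. So an upward and a downward pass over a group of $b$ calls compute all its results in $O(b)$ work and $O(h+\log b)$ span.

### A.2 Batched Parallel 2-3 Tree

We cite one non-elementary result. It supplies the same two tree operations that [2] assumes. A **batch** is a sequence stored at the leaves of a balanced binary tree.

**Theorem 11 (Lim [8]).** In the QRMW pointer machine there is a 2-3 tree that supports the following on $n$ items, with bounded contention and under any schedule.

1. Performing a sorted batch of $b$ searches, insertions and deletions takes $O(b\log(n/b+1)+b)$ work and $O(\log b+\log n)$ span.
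2. **Reverse-indexing**, which turns a batch of direct pointers to $b$ distinct items into a sorted batch of those items, takes $O(b\log(n/b)+b)$ work and $O(\log n)$ span.

By (1), two sorted batches can be merged, combining equal keys, in linear work and logarithmic span. A sorted batch can be filtered at the same cost, by deleting the unwanted elements from a copy and merely searching for the others. Accesses to the filter and the inboxes take $O(h)$ work per key and $O(h)$ span.

As in [2], a segment consists of two such trees, ordered by key and by stamp, with direct pointers between corresponding leaves. Nodes store their subtree sizes, so the $b$ oldest or newest items can be listed in $O(b+\log n)$ work and $O(\log n)$ span. Given a batch of items in one order, reverse-indexing produces it in the other. Hence removing, adding or moving $b$ items takes $O(b\log s)$ work and $O(\log s)$ span, where $s\ge2$ bounds $b$ and the segment sizes.

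### A.3 Sorting Theorems

Here ranks refer to $L_0$, in which every chunk is contiguous. Let $\hat w(X)$ be the weight of $X$ in $L_0$, plus $\log p$ if $X$ is a small-op. These values sum to $W_{L_0}+e_{L_0}\log p$. Every call other than a successful search has $\hat w\ge\log p$.

**Lemma 12 (Distinct Keys).** Let $I$ be a contiguous part of $L_0$, and let $1\le\rho\le p$. Call $X$ **costly** if $\hat w(X)\ge\log\rho$. If $I$ has $H$ costly calls, then it has at most $\rho+2H$ distinct keys.

*Proof.* Consider the first call in $I$ on each key. At most $H$ of these are costly. The others are successful searches of rank less than $\rho$. If there are any, let $X$ be the last of them.

The previous operation on the key of $X$ precedes $I$, so the keys of all these searches have been accessed since that operation. Each such key is either present at $X$, and so counts towards the rank of $X$, or was deleted within $I$ by a costly call. Hence there are at most $\rho+H$ of them. ⋄

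We sort a chunk by parallel merge sort. When a merge meets the same key on both sides, it combines the two trees of calls under a new root, with the earlier calls on the left.

**Lemma 13 (Chunk Sorting).** Take a chunk with $u$ distinct keys whose calls have total $\hat w$-value $Z$. Sorting it takes $O(Z)$ work and $O(h^2)$ span. Moreover, $uh=O(Z+p)$.

*Proof.* Let the chunk have $b\le p^2$ calls, and note that $b\le Z$. Splitting it recursively into blocks takes $O(b)$ work and $O(h^2)$ span.

For $1\le i\le\lceil\log b\rceil$, stage $i$ of merging produces at most $3b/2^i$ blocks, each covering at most $2^i$ consecutive calls. Each merge takes $O(h)$ span, and work linear in the number of distinct keys in its block. Apply Lemma 12 to each block with $\rho=2^{i/3}\le p$. The work of stage $i$ is then
$$O\left(b\cdot2^{-2i/3}+\#\{X\text{ in the chunk}:\hat w(X)\ge i/3\}\right).$$
A call $X$ is counted in at most $3\hat w(X)$ stages, so the total work is $O(b+Z)=O(Z)$.

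Finally, Lemma 12 applied to the whole chunk with $\rho=\sqrt p$ gives $u\le\sqrt p+4Z/\log p$. ⋄
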